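\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Existence of replica symmetry breaking of every type for the spherical mixed $p$-spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all sets that occur as the support of the Parisi measure of a spherical mixed $p$-spin glass without external field. Apart from the pure $2$-spin model, the supports at zero temperature are exactly the finite unions of points and closed intervals in $[0,1]$ that contain $0$ and $1$. At positive temperature they are exactly those that contain $0$ and not $1$. We also compute, for every arrangement of points and intervals, the least number of pure interactions needed to produce it. In particular, for every $k$ there is a mixture of $k$ even interactions that is $k$-RSB at zero temperature and at all sufficiently low temperatures, and $k-1$ interactions never suffice. This answers a question of Auffinger and Zeng.
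\end{abstract}

\section{Introduction}\label{s:intro}

The spherical mixed $p$-spin glass is the centered Gaussian process $H_N$ on the sphere of radius $\sqrt N$ in $\R^N$ with
\[
\mathbb E\,H_N(\sigma^1)H_N(\sigma^2)=N\xi\Big(\frac{\sigma^1\cdot\sigma^2}{N}\Big),\qquad \xi(x)=\sum_{p\ge2}c_p^2x^p,\qquad 0<\sum_{p\ge 2}2^pc_p^2<\infty .
\]
We call $\xi$ a model, and we call the nonzero terms of $\xi$ its components. The multiples of $x^2$ are the pure $2$-spin models. We do not normalize $\xi(1)$, since multiplying $\xi$ by a constant only changes the unit of temperature.

At inverse temperature $\beta<\infty$, the limiting free energy is the minimum of the Crisanti--Sommers functional \cite{CS,Tal06,Chen13}
\[
\mathcal P_\beta(\mu)=\frac12\int_0^1\Big(\beta^2\xi''(x)\hat\mu(x)+\frac1{\hat\mu(x)}-\frac1{1-x}\Big)dx,\qquad \hat\mu(x)=\int_x^1\mu([0,s])\,ds,
\]
over probability measures $\mu$ on $[0,1]$. The minimizer $\mu_\beta$ is unique, has compact support in $[0,1)$, and is called the Parisi measure. At zero temperature, let $\mathcal K$ be the set of finite measures $\nu(ds)=\gamma(s)\,ds+\Delta\delta_1(ds)$ on $[0,1]$, where $\Delta>0$ and $\gamma(s)=\rho([0,s])$ for a measure $\rho$ on $[0,1)$. The ground state energy is given by the minimum over $\mathcal K$ of
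\[
\mathcal Q(\nu)=\frac12\Big(\int_0^1\xi'(s)\,\nu(ds)+\int_0^1\frac{dx}{\nu([x,1])}\Big),
\]
and the minimizer $\nu_P$ is again unique \cite{ChenSen,JT17}. Let $\rho_P$ be the corresponding measure $\rho$. We refer to the sets
\[
S_\beta(\xi)=\supp\mu_\beta\quad(\beta<\infty),\qquad S_\infty(\xi)=\supp\rho_P\cup\{1\}
\]
as the supports of the Parisi measure. The model has $k$ steps of replica symmetry breaking ($k$-RSB) at $\beta\in(0,\infty]$ if $S_\beta(\xi)$ has exactly $k+1$ points.

Auffinger and Zeng \cite{AZ} proved that there are models with $S_\infty(\xi)=\{0,q,1\}$ for some $q\in(0,1)$. They asked whether $k$-RSB spherical models exist for every $k\ge3$, at zero or at positive temperature \cite[Question 1]{AZ}. Our first result answers this by listing all possible supports. The pure $2$-spin models, whose support is always one point, are left out.

\begin{theorem}\label{t:support}
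Let $S\subset[0,1]$.
\begin{enumerate}
\item[(i)] We have $S=S_\infty(\xi)$ for some model $\xi$ that is not pure $2$-spin if and only if $S$ is a finite union of points and closed intervals, $0\in S$ and $1\in S$.
\item[(ii)] We have $S=S_\beta(\xi)$ for some $\beta<\infty$ and some model $\xi$ that is not pure $2$-spin if and only if $S$ is a finite union of points and closed intervals, $0\in S$ and $1\notin S$.
\end{enumerate}
In both cases $\xi$ can be chosen to be a polynomial that is convex on $[-1,1]$.
\end{theorem}

The polynomials in Theorem \ref{t:support} have many components. Our second result says how many are needed if only the shape of the support is prescribed. The \emph{type} of a finite union of points and closed intervals is the word obtained by reading its connected components from left to right, writing $\sP$ for a point and $\sI$ for a nondegenerate interval. Thus $k$-RSB is the type $\sP^{k+1}$, and $\{0\}\cup[\frac13,\frac12]\cup\{1\}$ has type $\sP\sI\sP$. For a word $\sw$ with $k+1$ letters, put
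\[
n(\sw)=k+\ind\{\sw\text{ begins with }\sI\}+\ind\{\sw\text{ ends with }\sI\}.
\]

\begin{theorem}\label{t:components}
Let $\sw$ be a nonempty word in the letters $\sP$ and $\sI$, other than $\sP$, and let $n=n(\sw)$.
\begin{enumerate}
\item[(i)] If $S_\beta(\xi)$ has type $\sw$ for some $\beta\in(0,\infty]$, then $\xi$ has at least $n$ components.
\item[(ii)] There exist even integers $2\le p_1<\dots<p_n$, a nonempty open set $\mathcal O\subset(0,\infty)^n$ and $\beta_0<\infty$ with the following property. If $\xi(x)=\sum_{i=1}^na_ix^{p_i}$ with $(a_1,\dots,a_n)\in\mathcal O$, then $S_\beta(\xi)$ has type $\sw$ for every $\beta\in[\beta_0,\infty]$.
\end{enumerate}
\end{theorem}

The case $\sw=\sP^{k+1}$ reads as follows.

\begin{corollary}\label{c:krsb}
For every $k\ge1$ there is an even model with $k$ components that is $k$-RSB at zero temperature and at all sufficiently low temperatures. No model with fewer than $k$ components is $k$-RSB at any temperature.
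\end{corollary}

We now compare these statements with earlier work. Two-step phases in spherical models were predicted by Crisanti and Leuzzi \cite{CL} and first established, at zero temperature, in \cite{AZ}. Auffinger and Zhou \cite{AZhou} then found the zero temperature phase diagram of the models with two components. Zhou \cite{Zhou} showed that a model with $n$ components of degree at least three is at most $n$-RSB or $n$-FRSB at zero temperature, in the terminology of that paper. Theorem \ref{t:components}(i) is a version of this bound that includes the $2$-spin term, the two end corrections and positive temperature, and we give a self-contained proof of it. Zhou also gave examples with three components of the types $\sP\sP\sP\sP$, $\sP\sI\sP\sP$, $\sP\sP\sI\sP$ and $\sP\sI\sI\sP$, and suggested that with $n$ components the intervals can be placed among the atoms in all possible ways. Theorem \ref{t:components}(ii) confirms this. To our knowledge, the largest exact finite number of steps previously established for a spherical model was three at zero temperature and one at positive temperature; see also the account in \cite{AL}.

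Two other works produce arbitrarily many levels. Talagrand \cite{Tal00} constructed spherical models whose overlap charges many separated regions, without showing that each region carries a single point. Aronow and Lopatto \cite{AL} recently constructed $k$-RSB models with Ising spins at positive temperature for every $k$, by adding interactions of very high degree one at a time. The use of high degrees to act only on overlaps near $1$ also appears in our Section \ref{s:proof2}, although there the levels are created simultaneously.

The finiteness assertion in Theorem \ref{t:support} is due to Jagannath and Tobasco \cite{JT17,JT18}. Extending an observation of Talagrand \cite[Proposition 2.2]{Tal06}, they showed that the sign changes of $\big((\xi'')^{-1/2}\big)''$ control the support. The new part of Theorem \ref{t:support} is that there is no further restriction, either on the type or on the positions.

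Our constructions start from $\xi''(x)=(1-ax)^{-2}$. For this model $(\xi'')^{-1/2}$ is affine, so the optimality condition holds with equality at every point of $[0,1]$. All Taylor coefficients of $\xi''$ are positive, so we may perturb it by a small polynomial of either sign. To first order, finding the Parisi measure then amounts to projecting the perturbation onto the concave functions, and we solve the inverse of this problem with a polynomial of small degree. To reach the minimal number of components, we imitate $(1-t)^{-2}$ in a short window by a Gaussian quadrature.

Section \ref{s:criteria} restates the optimality conditions. Section \ref{s:count} bounds the number of gaps in the support, which gives the necessary conditions in both theorems. We construct models with a prescribed support in Section \ref{s:examples} and models with few components in Section \ref{s:proof2}.

\section{Criteria for a Parisi measure}\label{s:criteria}

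Given continuous functions $f\ge0$ and $\phi>0$ on an interval with left endpoint $x_0$, we write
\begin{equation}\label{e:DG}
u=f^{-1/2},\qquad D=\phi^{-2}-f,\qquad G(x)=\int_{x_0}^x(x-y)D(y)\,dy .
\end{equation}
Note that $D$ has the sign of $u-\phi$. When a model is given, $f$ stands for $\xi''$. The following known criteria, in which $x_0=0$, are the only facts about spin glasses used in the proofs.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item[(i)] \textup{(Chen--Sen \cite[Theorem 2]{ChenSen}.)} Let $\nu\in\mathcal K$ and $\phi(x)=\nu([x,1])$. Then $\nu=\nu_P$ if and only if $G'(1)=0$ and every point of $\supp\rho\cup\{1\}$ minimizes $G$ over $[0,1]$.
\item[(ii)] \textup{(Talagrand \cite[Proposition 2.1]{Tal06}; see also \cite[Theorem 1.1]{JT18}.)} Let $\mu$ be a probability measure with compact support in $[0,1)$ and let $\phi=\beta\hat\mu$. Then $\mu=\mu_\beta$ if and only if every point of $\supp\mu$ minimizes $G$ over $[0,1)$.
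\end{enumerate}
\end{theorem}

We need a version of these conditions on an arbitrary interval $J=[x_0,x_1]$. For a positive continuous concave function $\phi$ on $J$, let $\Sigma(\phi)$ consist of $x_0$, $x_1$ and the support of the measure $\phi''$ in $(x_0,x_1)$. The components of $J\setminus\Sigma(\phi)$ are the \emph{gaps}, and $\phi$ is affine on each of them. We call $\phi$ a \emph{profile for $f$ on $J$} if
\[
G\ge0\ \text{ on }J,\qquad G=G'=0\ \text{ on }\Sigma(\phi).
\]
The type of a profile is the type of $\Sigma(\phi)$. Profiles are preserved by an increasing affine change of variable in both $f$ and $\phi$, by the scaling $(f,\phi)\mapsto(c^2f,\phi/c)$, and by restriction to an interval with endpoints in $\Sigma(\phi)$.

\begin{lemma}\label{l:local}
If $\phi$ is a profile, then $D\ge0$ on $\Sigma(\phi)$, $D=0$ in the interior of $\Sigma(\phi)$, and on every gap $I$,
\begin{equation}\label{e:moments}
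\int_ID(x)\,dx=\int_IxD(x)\,dx=0 .
\end{equation}
Conversely, let $\phi$ be positive, continuous and concave, with finitely many gaps and with $D=0$ in the interior of $\Sigma(\phi)$. If on every gap $I$ the identities \eqref{e:moments} hold and $I\cap\{D<0\}$ is an interval, then $\phi$ is a profile.
\end{lemma}

\begin{proof}
The first part follows from $G''=D$. For the converse, moving from left to right shows that $G=G'=0$ on $\Sigma(\phi)$. On a gap, $G'$ starts and ends at $0$ and is successively nondecreasing, decreasing and nondecreasing. So $G'$ is first nonnegative and then nonpositive. As $G$ vanishes at both ends of the gap, $G\ge0$ there.
\end{proof}

\begin{proposition}\label{p:criterion}
Let $\xi$ be a model that is not pure $2$-spin.
\begin{enumerate}
\item[(i)] If $\phi$ is a strictly decreasing profile for $f$ on $[0,1]$, then $S_\infty(\xi)=\Sigma(\phi)$.
\item[(ii)] Let $\phi$ be a strictly decreasing profile for $f$ on $[0,b]$, where $0<b<1$, and put $\beta=\phi(b)/(1-b)$. If $|\phi'(b-)|<\beta$ and $f'(1)\le2\beta/\phi(b)^3$, then $S_\beta(\xi)=\Sigma(\phi)$.
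\item[(iii)] For every $\beta\in(0,\infty]$ we have $0\in S_\beta(\xi)$. If $b=\max S_\beta(\xi)>0$, then $f$ has a strictly decreasing profile $\phi$ on $[0,b]$ with $\Sigma(\phi)=S_\beta(\xi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Theorem \ref{t:known}(i) with $\gamma(x)=-\phi'(x+)$ and $\Delta=\phi(1)$. We have $0\in\supp\rho$ because $\phi$ is strictly decreasing.

For (ii), extend $\phi$ by $\beta(1-x)$ on $[b,1]$. Then $\phi=\beta\hat\mu$ for a probability measure $\mu$ with support $\Sigma(\phi)$. We have $D(b)\ge0$, and $D'=2\beta\phi^{-3}-f'\ge0$ on $(b,1)$. Hence $G\ge0$ on $[b,1)$ as well, and Theorem \ref{t:known}(ii) applies.

For (iii), let $\phi$ be the function that Theorem \ref{t:known} associates with the Parisi measure. Each $q\in S_\beta(\xi)$ minimizes $G$ and satisfies $G'(q)=0$, so $D(q)\ge0$. Suppose that $q=\min S_\beta(\xi)>0$. On $[0,q]$ the function $\phi$ is constant and $f$ is strictly increasing, so $D>0$ on $[0,q)$. This gives $G'(q)>0$, a contradiction. Thus $0\in S_\beta(\xi)$. It follows that $\phi$ is strictly decreasing and that $\min G=G(0)=0$.
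\end{proof}

The next statement reduces low temperatures to zero temperature.

\begin{corollary}\label{c:lowtemp}
Let $\xi$ be a model that is not pure $2$-spin. Suppose that $\beta<\infty$ and $\beta^2\xi(1/2)>2$, and let $b=\max S_\beta(\xi)$. Then
\[
1-b\le\big(2\beta^2\xi(1/2)\big)^{-1/2}\qquad\text{and}\qquad S_\beta(\xi)=b\,S_\infty\big(\xi(b\,\cdot)\big).
\]
\end{corollary}

\begin{proof}
Let $\phi=\beta\hat\mu_\beta$ and $x=\max(b,1/2)$. On $[0,x]$ we have $\phi\ge\phi(x)=\beta(1-x)$, so
\[
0\le G(x)\le\frac1{2\beta^2(1-x)^2}-\xi(1/2).
\]
This forces $x>1/2$, so $x=b$, and the inequality follows. By Proposition \ref{p:criterion}(iii), $\phi(b\,\cdot)/b$ is a strictly decreasing profile for $(\xi(b\,\cdot))''$ on $[0,1]$. Now use Proposition \ref{p:criterion}(i).
\end{proof}

\section{Models with $n$ components: counting the gaps}\label{s:count}

Let $U$ be a real analytic function on an open interval. An \emph{ascent} of $U$ is a maximal open interval on which $U$ is strictly increasing, and $\cN(U)$ denotes the number of ascents. A \emph{zigzag of length $m$} is a sequence $s_1<t_1<\dots<s_m<t_m$ with
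\[
U(s_1)<U(t_1)>U(s_2)<U(t_2)>\dots>U(s_m)<U(t_m).
\]
If such a sequence exists, then $\cN(U)\ge m$.

Let $f=\xi''$, and let $\phi$ be positive, continuous and concave with $D\ge0$ on $\Sigma(\phi)$. A \emph{dip} is a component of $\{D<0\}$. Each dip lies in a gap, and $u=\phi$ at both of its endpoints. By the mean value theorem, it contains points $s<t$ with
\begin{equation}\label{e:dip}
u'(s)<\phi'(s)=\phi'(t)<u'(t).
\end{equation}
Since $\phi'$ is nonincreasing, these points give the following.

\begin{lemma}\label{l:dips}
If $\phi$ has at least $m$ dips, then $u'$ has a zigzag of length $m$ formed by the points \eqref{e:dip}.
\end{lemma}

Note also that a gap on which \eqref{e:moments} holds contains a dip, unless $u=\phi$ throughout the gap. That exception cannot occur when $f$ is a nonconstant polynomial, because $u$ is then not affine on any interval.

The sign of $u''$ is that of $3f'^2-2ff''$. If $f$ has $n$ terms, this polynomial can have of order $n^2$ terms. We therefore bound its sign changes by an induction that differentiates $f$ and changes the exponent $-1/2$ at the same time.

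\begin{proposition}\label{p:rolle}
Let $f$ be a polynomial with nonnegative coefficients and exactly $n\ge1$ nonconstant terms. Then $\cN(u')\le n$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
For $\alpha>0$, define on $(0,\infty)$
\[
U_{f,\alpha}(x)=x+\alpha\frac{f(x)}{f'(x)},\qquad\text{so that}\qquad U_{f,\alpha}'=\frac{(\alpha+1)f'^2-\alpha ff''}{f'^2}.
\]
The functions $u''$ and $U_{f,2}'$ have the same sign. We prove that $\cN(U_{f,\alpha})\le n$ for every $\alpha>0$, by induction on $\deg f$. If $\deg f=1$, then $U'_{f,\alpha}=\alpha+1$ and the claim holds.

Let $\deg f\ge2$, and write $U=U_{f,\alpha}$ and $V=U_{f',\alpha+1}$. These rational functions tend to $+\infty$ at $+\infty$, and
\[
V-U=\frac{f'}{f''}\,U'.
\]
Let $(s_1,t_1),\dots,(s_m,t_m)$ be the ascents of $U$ in increasing order, so $t_m=\infty$. Every endpoint in $(0,\infty)$ is a critical point of $U$, and hence $V=U$ there. The endpoints, with values at $0$ and $\infty$ understood as limits, therefore form a zigzag for $V$, except that the first pair may be lost when $s_1=0$. So $\cN(V)\ge m-1$ always, and $\cN(V)\ge m$ if $s_1>0$.

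Suppose that $s_1=0$ and $f'(0)=0$. Then $f(0)=0$, since otherwise $U(0+)=+\infty$ and $U$ could not increase near $0$. Thus $U(0+)=V(0+)=0$, and the first pair is not lost. In all cases,
\[
\cN(U)\le\cN(V)+\ind\{f'(0)>0\}.
\]
The polynomial $f'$ has $n-\ind\{f'(0)>0\}$ nonconstant terms, so the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:components}(i)]
Pure $2$-spin models have type $\sP$, so we may assume that $f$ is a nonconstant polynomial. Let $\phi$ be the profile given by Proposition \ref{p:criterion}(iii). Each of its $k$ gaps contains a dip, so $u'$ has a zigzag $s_1<\dots<t_k$ as in Lemma \ref{l:dips}.

Suppose that $\sw$ ends with $\sI$, and let $s$ be an interior point of the last interval. Then $u'(s)=\phi'(s)<0$, and $u'(s)\le\phi'(t_k)<u'(t_k)$ if $k\ge1$. Since $u'(t)\to0$ as $t\to\infty$, the zigzag can be extended by one more pair. By Proposition \ref{p:rolle}, $\xi$ has at least $k+\ind\{\sw\text{ ends with }\sI\}$ components of degree at least three.

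If $\sw$ begins with $\sI$, then $f(0)=\phi(0)^{-2}>0$, so $\xi$ also has a component of degree two.
\end{proof}

For completeness we include a proof of the known direction of Theorem \ref{t:support}.

\begin{proof}[Proof of necessity in Theorem \ref{t:support}]
By Proposition \ref{p:criterion}(iii), it remains to show that a profile $\phi$ for $f$ on $[0,b]$, $b\le1$, has finitely many gaps. The function $3f'^2-2ff''$ is analytic in a neighborhood of $[0,1]$. If it is not identically zero, then $u'$ has finitely many ascents in $(0,1)$ and every gap contains a dip, so Lemma \ref{l:dips} applies. Otherwise $u$ is affine and there are no dips. Then $D=0$ on the gaps and in the interior of $\Sigma(\phi)$, which together are dense. Hence $\phi=u$ and $\Sigma(\phi)=\{0,b\}$.
\end{proof}

\section{Examples with a prescribed support and the proof of Theorem \ref{t:support}}\label{s:examples}

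For a finite support there is a short direct construction, which also prescribes the masses. It is not used later, but it shows the mechanism.

\begin{example}[A $k$-RSB model with given atoms]
Fix $0=q_0<q_1<\dots<q_k=1$, positive numbers $m_1,\dots,m_{k-1}$ and $a\in(0,1)$. For small $\eps>0$, set
\[
\phi(x)=1-ax-\eps\sum_{i=1}^{k-1}m_i(x-q_i)_+,\qquad \eta(x)=\int_0^x\frac{x-y}{\phi(y)^2}\,dy,\qquad\xi_n(x)=\sum_{j=0}^n\frac{a^jx^{j+2}}{j+2}.
\]
Since $\xi_n''\to(1-ax)^{-2}$, we can choose $n\ge2k$ with $\|\eta-\xi_n\|_{C^2[0,1]}=O(\eps)$. Let $P$ be the polynomial of degree at most $2k+1$ that matches the value and the derivative of $\eta-\xi_n$ at every $q_i$, and let $W=\prod_{i=0}^k(x-q_i)^2$. The coefficients of $P$ are $O(\eps)$. By Taylor's formula at the nearest $q_i$, we have $|\eta-\xi_n-P|\le C\eps W$ on $[0,1]$, with $C$ independent of $\eps$. Put
\[
\xi=\xi_n+P-C\eps W .
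\]
Then $\xi(0)=\xi'(0)=0$, and the other coefficients of $\xi$ are positive if $\eps$ is small. The function $G=\eta-\xi$ is nonnegative and vanishes with its derivative at every $q_i$. Hence $\xi$ is $k$-RSB at zero temperature, with $\rho_P=a\delta_0+\eps\sum_im_i\delta_{q_i}$.
\end{example}

On an interval of the support, $\phi$ must equal $u$ exactly, and interpolation no longer suffices. We first solve a linearized problem.

Let $S\subset[0,1]$ be a finite union of points and closed intervals, containing $0$ and $1$, with $k$ gaps. From now on, the intervals of $S$ are its nondegenerate components. Let $B$ be the set of endpoints of gaps that lie in $(0,1)$, and let $B_0\subset B$ consist of those that are isolated in $S$. Counting the ends of the gaps gives
\begin{equation}\label{e:d}
d:=|B|+|B_0|=2k-\#\{e\in\{0,1\}:e\text{ is isolated in }S\}.
\end{equation}
For $v\in C^2[0,1]$ and a gap $I$, let $\ell_I$ be the orthogonal projection of $v$ onto the affine functions in $L^2(I)$. Let $\bar v$ equal $\ell_I$ on each gap $I$ and equal $v$ on the intervals of $S$. For $e\in B$, define
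\[
J_e(v)=\bar v(e-)-\bar v(e+),\qquad K_e(v)=\bar v'(e-)-\bar v'(e+).
\]
These linear functionals vanish on affine functions.

\begin{proposition}\label{p:linear}
There is a polynomial $v$ of degree $d+2$ with the following properties.
\begin{enumerate}
\item[(a)] $J_e(v)=0$ and $K_e(v)>0$ for all $e\in B$.
\item[(b)] $v''<0$ on the intervals of $S$.
\item[(c)] In each gap $I$, the function $v-\ell_I$ has exactly two zeros. They are simple, and $v-\ell_I$ is negative between them. At an endpoint of $I$, it is positive if the endpoint is isolated in $S$, and it has a simple zero otherwise.
\item[(d)] If $1$ is isolated in $S$, then $v$ is monic.
\end{enumerate}
Moreover, $(J_e)_{e\in B}$ maps the polynomials of degree at most $d+1$ onto $\R^B$.
\end{proposition}

\begin{proof}
If $k=0$, take $v=-x^2$. Let $k\ge1$. Remove the intervals of $S$ from $[0,1]$, and call the closures of the remaining components \emph{blocks}. Consider the $d$ linear equations
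\begin{equation}\label{e:flat}
J_e(v)=0\quad(e\in B),\qquad K_e(v)=0\quad(e\in B_0).
\end{equation}
Suppose that $v$ is a polynomial solution with $v''\not\equiv0$. On each block, $\bar v$ is then a single affine function $\ell$. Let the block contain $j$ gaps, and let $\iota\in\{0,1,2\}$ be the number of its endpoints that belong to intervals of $S$. The polynomial $v-\ell$ vanishes at these $\iota$ points. It also changes sign at least twice in each gap, being orthogonal there to all affine functions. By Rolle's theorem, $v''$ has at least $2j+\iota-2$ zeros in the interior of the block. The sum of $2-\iota$ over the blocks is the number of isolated points among $0$ and $1$. So by \eqref{e:d}, $v''$ has at least $d$ distinct zeros.

It follows that the functionals in \eqref{e:flat} define an injective map from the polynomials of degree at most $d+1$, modulo affine functions, to $\R^d$. Both spaces have dimension $d$, so the map is bijective. This proves the last assertion. It also provides a solution $v_0$ of \eqref{e:flat} of degree exactly $d+2$.

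For $v_0$ the count above is exact. Thus $v_0''$ has no zeros other than those found, and in each block $v_0-\ell$ has exactly $2j+\iota$ zeros, all simple. In particular, $v_0-\ell$ has one and the same sign $\sigma$ just inside both ends of all the gaps of a block.

Let $x_*$ be the last zero of $v_0-\ell$ in the block, and let $y_*$ be the critical point between its last two zeros. All zeros of $v_0''$ in the block lie to the left of $y_*$. Hence, from $y_*$ to the right end of the block, $v_0''$ has the sign of $(v_0-\ell)'(x_*)$. This sign is $-\sigma$ if the block is followed by an interval of $S$, since $x_*$ is then the right end of the block. It is $\sigma$ if the block ends at the isolated point $1$. Symmetrically, $v_0''$ has sign $-\sigma$ at the left end of a block that is preceded by an interval of $S$.

As $v_0''$ does not vanish on the intervals of $S$, the sign $\sigma$ is the same for all blocks. Replacing $v_0$ by $-v_0$ if necessary, we may take $\sigma=+$. Then $v_0$ satisfies (b) and (c), and (c) gives $K_e(v_0)>0$ for $e\in B\setminus B_0$. If $1$ is isolated, then $v_0''>0$ on $[1,\infty)$, so we can scale $v_0$ to be monic.

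Finally, choose $v_1$ of degree at most $d+1$ with $J_e(v_1)=0$ for $e\in B$ and $K_e(v_1)=1$ for $e\in B_0$. For small $t>0$, the polynomial $v=v_0+tv_1$ has all the required properties.
\end{proof}

We now return to the nonlinear problem. For $h\in C^2[0,1]$ and small $a,\eps\in\R$, set
\[
F_{h,a,\eps}(x)=(1-ax)^{-2}-2\eps h(x).
\]

\begin{proposition}\label{p:lift}
Let $S$ and $v$ be as in Proposition \ref{p:linear}. There are a neighborhood $\mathcal U$ of $(v,0,0)$ in $C^2[0,1]\times\R^2$ and a constant $C$ such that the following holds.
\begin{enumerate}
\item[(i)] For $(h,a,\eps)\in\mathcal U$ with $\eps>0$, the function $F_{h,a,\eps}$ has a profile $\phi$ on $[0,1]$ of the same type as $S$, and
\begin{equation}\label{e:close}
|\phi(x)-(1-ax)|+|\phi'(x\pm)+a|\le C\eps .
\end{equation}
This profile depends continuously on $(h,a,\eps)$ in the uniform norm. The endpoints of its gaps tend to those of $S$ as $(h,a,\eps)\to(v,0,0)$.
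\item[(ii)] For every $(h,a,\eps)$ sufficiently close to $(v,0,0)$ with $\eps>0$, there is a polynomial $\zeta$ of degree at most $d+1$, with $\|\zeta\|_{C^2}\le1$, such that $F_{h+\zeta,a,\eps}$ has a profile $\phi$ that satisfies \eqref{e:close} and $\Sigma(\phi)=S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $u=F_{h,a,\eps}^{-1/2}=1-ax+\eps\tilde v$. Explicitly,
\[
\tilde v=(1-ax)^3\,h\,\chi\big(\eps(1-ax)^2h\big),\qquad \chi(t)=\frac{(1-2t)^{-1/2}-1}{t}.
\]
The function $\chi$ is analytic near $0$ and $\chi(0)=1$. So $\tilde v\in C^2[0,1]$ depends smoothly on $(h,a,\eps)$, including at $\eps=0$, and $\tilde v=h$ when $a=\eps=0$.

Let $\mathbf e^0\in\R^B$ list the points of $B$. For $\mathbf e$ near $\mathbf e^0$, let $S(\mathbf e)$ be the set obtained from $S$ by moving these points to $\mathbf e$. On a gap $I$ of $S(\mathbf e)$ we try $\phi=1-ax+\eps\ell_I$ with $\ell_I$ affine. Then
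\[
D=2\eps(\tilde v-\ell_I)\,\Omega,\qquad\Omega=\frac{u+\phi}{2u^2\phi^2},
\]
so \eqref{e:moments} asks that $(\tilde v-\ell_I)\Omega$ be orthogonal to the affine functions on $I$. When $a=\eps=0$ we have $\Omega=1$, and $\ell_I$ is the projection of $h$. By the implicit function theorem, this condition defines $\ell_I$ as a $C^1$ function of $(\mathbf e,h,a,\eps)$ near $(\mathbf e^0,v,0,0)$.

Let $w$ equal $\ell_I$ on the gaps and $\tilde v$ on the intervals of $S(\mathbf e)$. Let $E(\mathbf e,h,a,\eps)\in\R^B$ be the vector of the jumps $w(e-)-w(e+)$ at the moved points. The map $E$ is $C^1$, and it vanishes at $(\mathbf e^0,v,0,0)$.

We claim that $\partial_{\mathbf e}E$ is invertible at this point. For a gap $I$, let $\psi_{I,1},\psi_{I,2}$ be an orthonormal basis of the affine functions in $L^2(I)$. Let $s_I(e)$ be $1$ if $e$ is the right endpoint of $I$, $-1$ if it is the left endpoint, and $0$ otherwise. Differentiating the identities $\int_I(v-\ell_I)\psi=0$, for fixed affine $\psi$, with respect to $e'\in B$ gives
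\[
\frac{\partial\ell_I(x)}{\partial e'}=s_I(e')\,(v-\bar v)(e')\sum_{j=1}^2\psi_{I,j}(x)\psi_{I,j}(e').
\]
Therefore $\partial_{\mathbf e}E=\Lambda+\Gamma\Theta$, where
\[
\Lambda=\operatorname{diag}\big(K_e(v)\big),\qquad\Theta=\operatorname{diag}\big((v-\bar v)(e)\big),\qquad\Gamma_{ee'}=\sum_{I,j}s_I(e)\psi_{I,j}(e)\,s_I(e')\psi_{I,j}(e').
\]
The matrix $\Gamma$ is positive semidefinite. By (a) and (c), the diagonal entries of $\Lambda$ are positive and those of $\Theta$ are nonnegative. If $(\Lambda+\Gamma\Theta)y=0$, then
\[
\langle\Theta y,\Lambda y\rangle+\langle\Theta y,\Gamma\Theta y\rangle=0 .
\]
Both terms are nonnegative, so the first vanishes and $\Theta y=0$. Then $\Lambda y=0$ and $y=0$. This proves the claim.

The implicit function theorem now gives a solution $\mathbf e=\mathbf e(h,a,\eps)$ of $E=0$, which is continuous and equals $\mathbf e^0$ at $(v,0,0)$. For this solution $w$ is continuous. If $\mathcal U$ is small, the strict inequalities in (a) and (b) persist. So for $\eps>0$ the function $\phi=1-ax+\eps w$ is positive and concave, with $\Sigma(\phi)=S(\mathbf e)$.

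For each gap $I$, the function $\tilde v-\ell_I$ is $C^1$-close to the corresponding function in (c), and it still vanishes at the non-isolated endpoints of $I$. Hence (c) persists too, and $I\cap\{D<0\}$ is an interval. By Lemma \ref{l:local}, $\phi$ is a profile. Since $w$ and $w'$ are bounded uniformly over a small $\mathcal U$, we obtain \eqref{e:close}. This proves (i).

For (ii), note that $E(\mathbf e^0,h,0,0)=(J_e(h))_{e\in B}$. By Proposition \ref{p:linear}, this linear map is a bijection from some space $Z$ of polynomials of degree at most $d+1$ onto $\R^B$. By the implicit function theorem, $E(\mathbf e^0,h+\zeta,a,\eps)=0$ has a solution $\zeta\in Z$ that tends to $0$ as $(h,a,\eps)\to(v,0,0)$. The verification above then gives a profile with $\Sigma(\phi)=S(\mathbf e^0)=S$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t:support}]
(i) Let $v$ be given by Proposition \ref{p:linear}. We choose $a>0$ small, then $\eps>0$ small depending on $a$, and then $n\ge d+2$ large depending on both. Let
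\[
T_n(x)=\sum_{j=0}^n(j+1)a^jx^j,\qquad h=v+\frac{(1-ax)^{-2}-T_n}{2\eps}.
\]
With these choices $(h,a,\eps)$ is as close to $(v,0,0)$ as we wish. Proposition \ref{p:lift}(ii) gives $\zeta$ such that the polynomial
\[
F=F_{h+\zeta,a,\eps}=T_n-2\eps(v+\zeta)
\]
has a profile $\phi$ with $\Sigma(\phi)=S$. The polynomial $v+\zeta$ has degree $d+2$, and its coefficients are bounded independently of $a,\eps,n$. So all coefficients of $F$ are positive once $\eps$ is small compared with $a^{d+2}$. By \eqref{e:close}, $\phi$ is strictly decreasing once $C\eps<a$. Define $\xi$ by $\xi''=F$ and $\xi(0)=\xi'(0)=0$. Proposition \ref{p:criterion}(i) gives $S_\infty(\xi)=S$. For small $a$, the constant term of $F$ exceeds the sum of the other coefficients, so $\xi$ is convex on $[-1,1]$.

(ii) If $S=\{0\}$, take $\xi=x^4$ and $\beta^2\xi''(1)\le1$. For $\mu=\delta_0$ we then have $D\ge0$, so $\mu_\beta=\delta_0$. Otherwise let $b=\max S\in(0,1)$, and let $F$ and $\phi$ be constructed as in (i) for the set $S/b$. Then $\phi(\cdot/b)$ is a profile on $[0,b]$ for $f=F(\cdot/b)$, and $\Sigma(\phi(\cdot/b))=S$. As $a\to0$, we have $\phi\to1$ and $\phi'\to0$ uniformly, and $f'(1)\to0$. Also $\beta=\phi(1)/(1-b)\to1/(1-b)$. So for small $a$, Proposition \ref{p:criterion}(ii) applies to the model with $\xi''=f$, which is convex for the same reason as before.
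\end{proof}

\section{Proof of Theorem \ref{t:components}}\label{s:proof2}

Part (i) was proved in Section \ref{s:count}. For part (ii), we work in a window of length of order $1/M$ near $x=1$. In the variable $t=M(x-1)$, a monomial of degree about $\lambda M$ behaves like $e^{\lambda t}$. We first show that a sum of $m$ exponentials can create $m$ gaps in any pattern. The degree of $v$ in Proposition \ref{p:linear} turns out to equal the number of free parameters in such a sum.

\begin{lemma}\label{l:window}
Let $\sw'$ be a word with $m+1\ge2$ letters that ends with $\sP$. There exist $\theta,\delta\in(0,1)$ and a function
\[
\Phi(t)=\omega_0+\sum_{i=1}^m\omega_ie^{\lambda_it},\qquad0<\lambda_1<\dots<\lambda_m,\quad\omega_1,\dots,\omega_m>0,
\]
with the following properties.
\begin{enumerate}
\item[(i)] If $\sw'$ begins with $\sP$, then $\omega_0=0$. If it begins with $\sI$, then $0<\omega_0<\Phi(0)/2$.
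\item[(ii)] Let $F$ be sufficiently close to $\Phi$ in $C^2[-\delta,\delta]$. For every $\tau\in[-\theta\delta,\theta\delta]$, the function $F$ has a profile $\psi_\tau$ of type $\sw'$ on $[\tau,\delta]$. The value $\psi_\tau(\tau)$ is continuous in $\tau$, and
\[
|\psi_\tau(\tau)-(1-\tau)|<\theta\delta/2,\qquad\psi_\tau'<-1/2 .
\]
\item[(iii)] If $\sw'$ ends with $\sI\sP$, there is a point $t_*$, independent of $F$ and $\tau$, in the interior of the last interval of $\Sigma(\psi_\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a set $S$ of type $\sw'$ containing $0$ and $1$, and let $v$ be the monic polynomial of Proposition \ref{p:linear}. By \eqref{e:d}, its degree $r$ is $2m$ if $\sw'$ begins with $\sP$, and $2m+1$ if $\sw'$ begins with $\sI$.

The probability measure $\pi(d\lambda)=\lambda e^{-\lambda}d\lambda$ on $(0,\infty)$ satisfies
\[
\int e^{\lambda t}\,\pi(d\lambda)=(1-t)^{-2},\qquad t<1 .
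\]
If $r=2m$, take the Gauss quadrature rule for $\pi$ with $m$ nodes. If $r=2m+1$, take the Gauss--Radau rule with the node $\lambda_0=0$ and $m$ further nodes. These classical rules have positive weights $\omega_i$ and distinct positive nodes $\lambda_1,\dots,\lambda_m$, and they are exact for polynomials of degree less than $r$; see \cite[Section 1.4]{Gau}. In the first case we put $\omega_0=0$.

The rule gives the value $0$ to $\lambda^{r-2m}\prod_{i=1}^m(\lambda-\lambda_i)^2$. This is a monic polynomial of degree $r$ with positive integral, so the rule underestimates the $r$-th moment. The associated sum of exponentials thus has the expansion
\[
(1-t)^{-2}-\kappa t^r+O(t^{r+1}),\qquad\kappa>0 .
\]
In the Radau case, the first two moments of $\pi$ are $2$ and $6$ and are reproduced exactly. The Cauchy--Schwarz inequality gives $4\le6(1-\omega_0)$, so $\omega_0\le1/3$.

There are $r$ free parameters: $\omega_i$ and $\lambda_i$ for $i\ge1$, and $\omega_0$ in the Radau case. The map from these to the moments of orders $0,\dots,r-1$ has an invertible Jacobian. Indeed, a linear relation among its rows is a polynomial of degree less than $r$ with a double zero at each of $\lambda_1,\dots,\lambda_m$ and, in the Radau case, a zero at $0$. Such a polynomial vanishes.

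The coefficients of order less than $r$ of $\delta^rv(t/\delta)$ tend to $0$ with $\delta$. So for small $\delta$ we can perturb the parameters to obtain a sum $\Phi$ whose Taylor coefficients of order less than $r$ are those of
\[
(1-t)^{-2}-\kappa\delta^rv(t/\delta).
\]
The perturbation tends to $0$ with $\delta$. In particular, (i) holds for small $\delta$. The coefficient of $t^r$ in $\Phi(t)-(1-t)^{-2}$ tends to $-\kappa$, and the derivatives of $\Phi$ stay bounded near $0$. Since $v$ is monic, we get
\[
\Phi(t)=(1-t)^{-2}-2\eps h_\delta(t/\delta),\qquad\eps=\frac{\kappa\delta^r}2,\qquad h_\delta\to v\ \text{ in }C^2[-1,1]\text{ as }\delta\to0 .
\]

For fixed $\delta$, a function $F$ close to $\Phi$ has the same form, with some $h$ close to $h_\delta$. Write $\tau=\sigma\delta$, where $|\sigma|\le\theta$, and substitute $t=\tau+(\delta-\tau)s$ with $s\in[0,1]$. Then
\[
(1-\tau)^2F(t)=F_{\tilde h,a,\eps}(s),\qquad a=\frac{\delta-\tau}{1-\tau},\qquad\tilde h(s)=(1-\tau)^2h\big(\sigma+(1-\sigma)s\big).
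\]
Choose $\theta$ small, then $\delta$ small, and then $F$ close to $\Phi$. In this way $(\tilde h,a,\eps)$ lies in any prescribed neighborhood of $(v,0,0)$ for all $|\sigma|\le\theta$, and it depends continuously on $\sigma$. Let $\phi$ be the profile of Proposition \ref{p:lift}(i), and put $\psi_\tau(t)=(1-\tau)\phi(s)$. By \eqref{e:close},
\[
\psi_\tau(t)=1-t+O(\eps),\qquad\psi_\tau'=-1+O(\eps/\delta).
\]
As $\eps=O(\delta^2)$, this gives (ii). For (iii), take $t_*$ to be $\delta$ times the midpoint of the last interval of $S$, and use the convergence of the endpoints in Proposition \ref{p:lift}(i).
\end{proof}

To connect the window to the origin, we need to solve \eqref{e:moments} on a gap $(0,q)$. Let $\xi$ be a polynomial model with $c_2=0$. Let $L$ be positive and affine on $[0,q]$, with $z=L(0)/L(q)>1$. Direct integration shows that \eqref{e:moments} holds for $\phi=L$ if and only if
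\begin{equation}\label{e:outer}
H(z)=\frac{\xi(q)}{q\xi'(q)},\qquad L(q)^{-2}=\frac{z\,\xi'(q)}q,
\end{equation}
where
\[
H(z)=\frac{z\log z-z+1}{(z-1)^2}=\int_0^1\frac{1-s}{1+(z-1)s}\,ds .
\]
This is the familiar equation for a $1$-RSB solution; see \cite{ChenSen,AZ}. The function $H$ decreases from $1/2$ to $0$ on $(1,\infty)$, and $0<\xi(q)/(q\xi'(q))\le1/3$. So \eqref{e:outer} has a unique solution $L=L_q$. It is strictly decreasing and depends continuously on $q$.

For $p\ge4$, define $z_p$ by $H(z_p)=1/p$, and put $R_p=z_p/(p-1)$. We have $H(3)>0.32$ and $H(6)<0.24$, so $3<z_4<6$. Also $z_p/p=z_pH(z_p)\to\infty$. Thus
\begin{equation}\label{e:R}
1<R_4<2,\qquad\lim_{p\to\infty}R_p=\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:components}(ii)]
It suffices to find even degrees and a nonempty open set of coefficients on which $S_\infty(\xi)$ has type $\sw$. Indeed, let $\mathcal O$ be a nonempty open set with compact closure inside that set. By Corollary \ref{c:lowtemp}, for large $\beta$ the set $S_\beta(\xi)$ has the type of $S_\infty(\xi(b\,\cdot))$, where $b\to1$ uniformly over $\mathcal O$. The coefficients of $\xi(b\,\cdot)$ then belong to the larger set.

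For $\sw=\sP\sP$, take the multiples of $x^4$. Their support contains $0$ and $1$, so it has type $\sP\sP$ by part (i).

Suppose next that $\sw\ne\sP\sP$ ends with $\sP$. If $\sw$ begins with $\sI$, let $\sw'=\sw$. Otherwise write $\sw=\sP\sw'$. In both cases $\sw'$ has $m+1\ge2$ letters, and $n(\sw)=m+1$. Apply Lemma \ref{l:window} to $\sw'$. For large $M$, let $n_i$ be an even integer nearest to $\lambda_iM$, and consider the model with
\begin{equation}\label{e:f}
\xi''(x)=f(x)=\omega\,x^{p-2}+\sum_{i=1}^m\omega_ix^{n_i}.
\end{equation}
It has $n(\sw)$ components. The pair $(p,\omega)$ does not depend on $M$ and is chosen as follows.
\begin{enumerate}
\item[(A)] If $\sw$ begins with $\sI$, then $p=2$ and $\omega=\omega_0$.
\item[(B)] If $\sw$ begins with $\sP\sI$, then $p=4$ and $\omega=\omega_0$.
\item[(C)] If $\sw$ begins with $\sP\sP$, then $p$ is large and even, and $\omega=1/R_p$.
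\end{enumerate}
As $M\to\infty$, the function $F(t)=f(1+t/M)$ converges in $C^2$ on compact sets to $\Phi$ in cases (A) and (B), and to $\Phi+\omega$ in case (C). In case (C) we use \eqref{e:R} to fix $p$ so large that $\Phi+\omega$ lies in the open neighborhood of $\Phi$ given by Lemma \ref{l:window}(ii).

Thus, for large $M$, the function $f$ has a profile $\phi_\tau(x)=\psi_\tau(M(x-1))$ of type $\sw'$ on the window $[1+\tau/M,\,1+\delta/M]$. It has $m$ gaps, each containing a dip, and its slope is less than $-M/2$.

In cases (B) and (C), let $q=1+t/M$ with $t$ in a fixed compact set. The last $m$ terms in \eqref{e:f} contribute $O(1/M)$ to $\xi(q)$ and $\xi'(q)$. So \eqref{e:outer} gives, uniformly in $t$,
\begin{equation}\label{e:outerlimit}
L_q(q)^{-2}\longrightarrow\omega R_p,\qquad L_q'=O(1).
\end{equation}
We now extend a window profile to a function $\phi$ on $[0,1+\delta/M]$.

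\smallskip
\emph{Case (A).} Let $\phi=u$ on $[0,1]$ and $\phi=\phi_0$ on the window. Since $\sw'$ begins with $\sI$, we have $\phi_0=u$ just to the right of $1$. By \eqref{e:dip}, the window contains a zigzag $s_1<\dots<t_m$ for $u'$ with $u'(s_1)<u'(1)$.

We claim that $u$ is concave on $[0,1]$. If not, there are $0<s<t\le1$ with $u'(s)<u'(t)$. Taking $t$ to maximize $u'$ on $[s,1]$, we also have $u'(t)\ge u'(1)>u'(s_1)$. This gives a zigzag of length $m+1$. But $f$ has only $m$ nonconstant terms, which contradicts Proposition \ref{p:rolle}. So $\phi$ is concave. As $u$ is not affine on any interval, $[0,1]\subset\Sigma(\phi)$.

\smallskip
\emph{Case (B).} By \eqref{e:R} and Lemma \ref{l:window}(i),
\[
\Phi(-\infty)=\omega_0<\omega_0R_4<\Phi(0).
\]
Fix $T>0$ with $\Phi(-T)<\omega_0R_4$. By \eqref{e:outerlimit} and the intermediate value theorem, for large $M$ there is $q\in(1-T/M,1)$ with $L_q(q)=u(q)$. Let $\phi=L_q$ on $[0,q]$, $\phi=u$ on $[q,1]$, and $\phi=\phi_0$ on the window. Since $\Phi'>0$, we have $u'\le-cM$ on $[1-T/M,1]$ for some $c>0$. Hence $u'(q)<L_q'$ for large $M$.

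We claim that $u$ is concave on $[q,1]$. We have $D(0)>0$ and $D(q)=0$, and \eqref{e:moments} holds on $(0,q)$. So $u<L_q$ on some subinterval of $(0,q)$, with equality at its ends. As in \eqref{e:dip}, there are $s_0<t_0<q$ with $u'(s_0)<L_q'<u'(t_0)$. Suppose that $u'(s)<u'(t)$ for some $q\le s<t\le1$. Move $t$ to a maximizer of $u'$ on $[s,1]$, and then move $s$ to a minimizer of $u'$ on $[q,t]$. Then
\[
u'(t_0)>u'(q)\ge u'(s),\qquad u'(s)<u'(t),\qquad u'(t)\ge u'(1)>u'(s_1),
\]
where $s_1<\dots<t_m$ is the zigzag in the window, as in case (A). This is a zigzag of length $m+2$, while $f$ has $m+1$ terms. Proposition \ref{p:rolle} rules it out. So $\phi$ is concave, and $\Sigma(\phi)\cap[0,1]=\{0\}\cup[q,1]$.

\smallskip
\emph{Case (C).} Here $\omega R_p=1$, so $L_q(q)\to1$ uniformly for $q=1+\tau/M$ with $|\tau|\le\theta\delta$. By Lemma \ref{l:window}(ii), $\psi_\tau(\tau)$ is greater than $1+\theta\delta/2$ at $\tau=-\theta\delta$ and less than $1-\theta\delta/2$ at $\tau=\theta\delta$. So for large $M$ there is $\tau$ with $\psi_\tau(\tau)=L_q(q)$. Let $\phi=L_q$ on $[0,q]$ and $\phi=\phi_\tau$ on the window. At $q$ the slope drops from $O(1)$ to less than $-M/2$. Hence $\phi$ is concave, and $q$ is an isolated point of $\Sigma(\phi)$.

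\smallskip
In all three cases, $\phi$ is positive, continuous, concave and strictly decreasing, and $\Sigma(\phi)$ has type $\sw$. By construction, $D\ge0$ on $\Sigma(\phi)$, $D=0$ in its interior, and \eqref{e:moments} holds on every gap. So each gap contains a dip. The number of gaps equals the number of nonconstant terms of $f$. By Lemma \ref{l:dips} and Proposition \ref{p:rolle}, each gap therefore contains exactly one dip. By Lemma \ref{l:local}, $\phi$ is a profile on $[0,b]$, where $b=1+\delta/M$. Proposition \ref{p:criterion}(i) shows that $S_\infty(\xi(b\,\cdot))$ has type $\sw$.

Now fix a large $M$. The coefficients in \eqref{e:f} entered the argument only through the closeness of $F$ to $\Phi$, the strict inequalities used for the intermediate value theorem, and the strict comparison of slopes for $q$ in a compact interval. These are open conditions. So the conclusion holds, with the same degrees and the same $b$, for all coefficients near $(\omega,\omega_1,\dots,\omega_m)$. This gives the required open set.

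Finally, suppose that $\sw$ ends with $\sI$. Then $n(\sw\sP)=n(\sw)$. Carry out the construction for the word $\sw\sP$, whose window word ends with $\sI\sP$, and restrict the profile to $[0,b]$ with $b=1+t_*/M$. By Lemma \ref{l:window}(iii), the restriction is a profile of type $\sw$ for all coefficients near the chosen ones. We conclude as before.
\end{proof}

\begin{remark}
The words other than $\sP$ with $n(\sw)\le2$ are $\sP\sP$, $\sP\sP\sP$, $\sP\sI\sP$, $\sP\sI$, $\sI\sP$ and $\sI$, in agreement with the two-component phase diagrams of \cite{AZhou}. For $n\ge3$, exactly $9\cdot2^{n-3}$ words satisfy $n(\sw)=n$. By Theorem \ref{t:components}, this is the number of types that first appear with $n$ components.
\end{remark}

\begin{remark}
Theorems \ref{t:support} and \ref{t:components} determine which phases exist. They do not locate the phase boundaries for a given set of degrees, and we have not estimated the degrees that the constructions require.
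\end{remark}

\end{document}
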